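\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\cls{\mathcal{S}}
\newcommand\clp{\mathcal{P}}
\newcommand\clg{\mathcal{G}}
\newcommand\bp{\mathbf{p}}
\newcommand\bs{\mathbf{s}}

\title{Pattern Packings, Polynomials and Paths:\\ Simpler Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blitvi\'c, Kammoun and Steingr\'imsson enumerated the permutations
covered by regularly overlapping occurrences of a consecutive pattern,
giving a rational generating function for overlap one and a recurrence
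for overlaps up to half the pattern length. We obtain both formulas by
expanding a product of polynomials. The only tool is the volume of a
simplex, and there are no bijections to construct or invert.

We also give short proofs of their classification theorems for the
associated posets. The criterion for being a tree follows from the
fact that shortest paths never turn back, and the pattern of a shifted
grid is recovered by counting edges.
\end{abstract}

\tableofcontents

\section{Introduction}

Write $\cls_n$ for the permutations of $[n]=\{1,\ldots,n\}$, regarded
as words. A \emph{consecutive occurrence} of $\pi\in\cls_K$ in a word
is a block of $K$ adjacent letters that compare with one another as
the letters of $\pi$ do. The cluster method of Goulden and
Jackson~\cite{GJ} reduces the counting of occurrences to the counting
of permutations covered by overlapping ones, and these correspond to
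linear extensions of certain posets \cite{DK,DE,EN}.

Blitvi\'c, Kammoun and Steingr\'imsson~\cite{BKS1} treat the case in
which all overlaps have the same size $m$. Their general enumeration
result has two parts, a generating function for $m=1$ (their
Theorem~4.1) and a recurrence for $m\le K/2$ (their Theorem~4.7). We
take this pair as the main theorem. Their overview singles out two
further results, on trees (Theorem~5.20) and on shifted grids
(Theorem~5.33). All four are proved here in full, from the
definitions.

In~\cite{BKS1} the two formulas require separate constructions. The
first rests on a bijection with a set of words defined by five
conditions, the second on removing the last occurrence and
standardizing what is left. We replace both constructions by
Lemma~\ref{lem-volume}. It says that when the letters are real numbers
and some of them are held fixed, the volume available to the others is
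an exponential generating function. Once the overlaps are held fixed
this volume is a product, and the formulas are its coefficients.

Counting linear extensions by volumes is classical~\cite{Stanley}. The
product in~\eqref{eq-product} was used for asymptotics by Lee and Sah
\cite[Section~3]{LS}, for a slightly larger poset, and a special case
is used for moment representations in \cite[Section~3]{BKS2}. Those
arguments integrate the product, whereas we read off its coefficients.
The recurrence was first given in~\cite{BKS0}, after a version for
$m=1$ in~\cite{DK}. Nakamura~\cite{Nak} and Baxter, Nakamura and
Zeilberger~\cite{BNZ} had removed the last occurrence to get
recurrences for arbitrary overlaps, with $K$ parameters in place of
$m$. The removal argument is itself short, so for the recurrence our
saving is modest: it needs no construction of its own.

The saving is largest for the posets. The proof of the tree criterion
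in~\cite{BKS1} depends on a description of the extremal elements, a
decomposition into core and branches, a lattice theorem, a bound on
covers and a lemma on cycles. Ours uses none of these, and the bound
on covers and the lattice theorem come out as by-products.

Section~\ref{sec-defs} fixes notation. The two formulas are proved in
Section~\ref{sec-gf} and the results on posets in
Section~\ref{sec-posets}; these sections are independent of each
other. Section~\ref{sec-open} has some closing remarks.

\section{Definitions and Notation}\label{sec-defs}

Two words of distinct real numbers are \emph{order isomorphic} if
their letters have the same relative order. Throughout, $\pi\in\cls_K$,
$1\le m<K$, $j\ge1$ and
$$
d=K-m,\qquad n_j=K+(j-1)d,\qquad I_q=\{1+qd,\ldots,K+qd\}.
$$

\begin{definition}[Pattern packing~\cite{BKS1}]
The set $\cls_\pi^m(j)$ of \emph{packings} consists of those
$\sigma\in\cls_{n_j}$ that have an occurrence of $\pi$ in each of the
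sets of positions $I_0,\ldots,I_{j-1}$. Further occurrences are
allowed, and are ignored.
\end{definition}

The first $m$ letters of $\pi$ form its \emph{prefix}
$\bp=p_1\ldots p_m$ and the last $m$ its \emph{suffix}
$\bs=s_1\ldots s_m$. As in~\cite{BKS1}, these are assumed to be order
isomorphic; without this there are no packings for $j\ge2$.

\section{The generating function and the recurrence}\label{sec-gf}

\subsection{The generating function for overlap one}

Take indeterminates $x_i,y_i,z_i$ for $1\le i\le j$, put
$y_0=y_{j+1}=0$, and let
$$
B_r=\sum_{1\le i<r}z_i+y_r+\sum_{r<i\le j}x_i,\qquad 0\le r\le j+1.
$$
We write $[M]F$ for the coefficient of a monomial $M$ in a series $F$.

\begin{theorem}[{\cite[Theorem 4.1]{BKS1}}]\label{thm-gf}
Suppose $\pi_1<\pi_K$. Put $a=\pi_1-1$, $b=\pi_K-\pi_1-1$, $c=K-\pi_K$
and $M=\prod_{i=1}^jx_i^ay_i^bz_i^c$. Then
$$
|\cls_\pi^1(j)|=[M]\prod_{r=0}^{j+1}\frac1{1-B_r}.
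$$
\end{theorem}

\begin{example}
For $\pi=2413$ and $j=2$ we have $M=x_1x_2z_1z_2$, so we may set
$y_1=y_2=0$. The number of packings is
$$
[x_1x_2]\frac1{(1-x_1-x_2)(1-x_2)}\cdot
[z_1z_2]\frac1{(1-z_1)(1-z_1-z_2)}=3\cdot3=9.
$$
\end{example}

The following setting serves for this theorem and the next. Let
$S\subseteq\cls_n$, and \emph{mark} $k$ positions whose letters have
the same relative order in all members of $S$. If the marked letters
of $\sigma$ are $\ell_1<\cdots<\ell_k$, its \emph{gap vector}
$f(\sigma)=(f_0,\ldots,f_k)$ is given by
$$
f_r=\ell_{r+1}-\ell_r-1,\qquad\text{where }\ell_0=0,\ \ell_{k+1}=n+1.
$$
Cut an interval $[0,T]$ into consecutive \emph{pieces} of arbitrary
positive lengths $\gamma_0,\ldots,\gamma_k$, so that
$T=\gamma_0+\cdots+\gamma_k$. Write the $k$ cut points in the marked
positions, in the relative order that $S$ prescribes. Let $V$ be the
$(n-k)$-dimensional volume of the set of ways to fill the other
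positions with numbers from $[0,T]$ so as to get a word order
isomorphic to a member of $S$. (In dimension zero a point has
volume~$1$.) Abbreviate
$$
\gamma^{[f]}=\prod_{r=0}^k\frac{\gamma_r^{f_r}}{f_r!}.
$$

\begin{lemma}\label{lem-volume}
We have $V=\sum_{\sigma\in S}\gamma^{[f(\sigma)]}$. Thus $V$ is a
polynomial in $\gamma_0,\ldots,\gamma_k$, in which the coefficient of
$\gamma^{[f]}$ counts the members of $S$ with gap vector $f$.
\end{lemma}

\begin{proof}
A filling is order isomorphic to $\sigma$ exactly when, for each $r$,
a specified set of $f_r$ positions receives numbers from piece $r$ in
a specified order. These fillings form a product of simplices, of
volume $\gamma^{[f(\sigma)]}$. Different $\sigma$ give disjoint sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gf}]
Take $S=\cls_\pi^1(j)$ and mark the $j+1$ positions where an
occurrence begins or ends. Their letters increase from left to right,
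so the $i$th occurrence begins and ends with the endpoints of
piece~$i$. Its other positions belong to no other occurrence. Of
these, $a$ must be filled from below that piece, $b$ from within it
and $c$ from above it, each group in a specified order. Hence
\begin{equation}\label{eq-product}
V=\prod_{i=1}^j
\frac{(\gamma_0+\cdots+\gamma_{i-1})^a}{a!}\cdot
\frac{\gamma_i^b}{b!}\cdot
\frac{(\gamma_{i+1}+\cdots+\gamma_{j+1})^c}{c!}.
\end{equation}
Write each factor using $t^a/a!=[x^a]e^{xt}$, and collect the terms of
the exponent according to $\gamma_r$:
\begin{align*}
V&=[M]\exp\sum_{i=1}^j\Bigl(x_i\sum_{r<i}\gamma_r+y_i\gamma_i
   +z_i\sum_{r>i}\gamma_r\Bigr)\\
 &=[M]\exp\sum_{r=0}^{j+1}B_r\gamma_r
  \;=\;\sum_f\Bigl([M]\prod_{r=0}^{j+1}B_r^{f_r}\Bigr)\gamma^{[f]}.
\end{align*}
By Lemma~\ref{lem-volume}, there are $[M]\prod_rB_r^{f_r}$ packings
with gap vector $f$. Summing over all $f_0,\ldots,f_{j+1}\ge0$ gives
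the theorem.
\end{proof}

\subsection{The recurrence}

Let $u_1<\cdots<u_k$ be the letters that occur in $\bp$ or $\bs$, and
put $u_0=0$ and $u_{k+1}=K+1$. Define $\alpha_i$ and $\beta_i$ by
$p_i=u_{\alpha_i}$ and $s_i=u_{\beta_i}$, and let $p_i$ be the
$\rho_i$th smallest letter of $\bp$.

\begin{theorem}[{\cite[Theorem 4.7]{BKS1}}]\label{thm-rec}
For an integer $m$-tuple $L$, let $g_j(L)$ count the members of
$\cls_\pi^m(j)$ that end with $L$, so that
$|\cls_\pi^m(j)|=\sum_Lg_j(L)$. Then $g_1(L)$ is $1$ for $L=\bs$ and
$0$ otherwise, and for $j\ge2$,
\begin{equation}\label{eq-rec}
g_j(L)=\sum_\ell g_{j-1}(L')\prod_{r=0}^k
\binom{\ell_{r+1}-\ell_r-1}{u_{r+1}-u_r-1},
\qquad L'_i=\ell_{\alpha_i}-p_i+\rho_i.
\end{equation}
The sum is over integers $0=\ell_0<\ell_1<\cdots<\ell_{k+1}=n_j+1$
with $(\ell_{\beta_1},\ldots,\ell_{\beta_m})=L$.
\end{theorem}

The statement in~\cite{BKS1} is the case where $m\le K/2$, $\bp$ is
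increasing and $p_1<s_1$. Then $k=2m$ and $\rho_i=i$, and our
$\ell_r$, $u_r$, $g_j$ are written there as $\ell_{\tau_r}$,
$u_{\tau_r}$, $g_{j-1}$. The proof below needs none of these
restrictions.

\begin{proof}
The only packing for $j=1$ is $\pi$. For $j\ge2$, take
$S=\cls_\pi^m(j)$ and mark the prefix and suffix positions of the last
occurrence. That occurrence meets the earlier ones only in its prefix,
so its unmarked positions are filled independently of the rest. By
Lemma~\ref{lem-volume} for the set $\{\pi\}$, this gives
$$
V=V'\cdot\gamma^{[c]},\qquad c_r=u_{r+1}-u_r-1,
$$
where $V'$ is the volume for $\cls_\pi^m(j-1)$ with its last $m$
positions marked.

Apply the lemma to $V'$. Its pieces are unions of our pieces, and by
the multinomial theorem $(\gamma_a+\cdots+\gamma_b)^h/h!$ is the sum
of all $\gamma^{[e]}$ of degree $h$ in $\gamma_a,\ldots,\gamma_b$. A
permutation ending with $L'$ has $L'_i-\rho_i$ unmarked letters below
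$L'_i$. So, for $e$ of total $n_{j-1}-m$, the coefficient of
$\gamma^{[e]}$ in $V'$ is
$$
g_{j-1}(L'),\qquad\text{where }L'_i=\rho_i+e_0+\cdots+e_{\alpha_i-1}.
$$
Now fix $\ell$, and let $f_r=\ell_{r+1}-\ell_r-1$ and $e=f-c$. Then
$e$ has total $n_j-K=n_{j-1}-m$, and $e_0+\cdots+e_{\alpha_i-1}$
telescopes to $\ell_{\alpha_i}-p_i$. Since
$\gamma^{[e]}\gamma^{[c]}=\prod_r\binom{f_r}{c_r}\,\gamma^{[f]}$, the
coefficient of $\gamma^{[f]}$ in $V$ is the summand in~\eqref{eq-rec};
both vanish if some $e_r<0$. By the lemma, it counts the packings with
marked letters $\ell_1,\ldots,\ell_k$, and these end with
$\ell_{\beta_1}\ldots\ell_{\beta_m}$. Sum over $\ell$.
\end{proof}

One pass through at most $n_j^k$ sequences $\ell$ computes $g_j$ from
$g_{j-1}$, and the counts are at most $n_j!$. For fixed $\pi$ and $m$
the enumeration therefore takes time polynomial in~$j$.

\section{The packing posets}\label{sec-posets}

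Order each $I_q$, for $0\le q<j$, by putting $qd+a$ before $qd+b$ when
$\pi_a<\pi_b$, and call these ordered sets \emph{lines}. Successive
lines order their common elements alike, because $\bp$ and $\bs$ are
order isomorphic. The lines containing two given positions are
consecutive, so any two lines agree in this sense.

Write $x\to y$ if $x$ comes before $y$, not necessarily immediately,
on some line. The transitive closure $\prec$ of these \emph{arrows} is
the \emph{pattern-packing poset} $\clp=\clp_\pi^m(j)$, whose linear
extensions are the inverses of the packings. The symbol $<$ and the
words \emph{left} and \emph{right} will always refer to positions as
integers.

\subsection{General structure}

\begin{lemma}\label{lem-monotone}
A shortest path of arrows from one position to another moves always to
the left or always to the right.
\end{lemma}

\begin{proof}
Suppose $x\to y\to z$ with $x$ and $z$ on the same side of $y$. A line
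containing $y$ and the farther of $x,z$ contains all three, being an
interval of integers. Hence $x\to z$, and the path can be shortened.
\end{proof}

The same shortening excludes directed cycles, so $\prec$ is indeed a
partial order. The property used is the familiar one of vertex orders
of proper interval graphs~\cite{LO}, and a related shortening appears
in the proof of \cite[Theorem~5.20]{BKS1}. It lets us build $\clp$ one
position at a time. Let $\clp_y$ be the subposet induced on $[y]$, and
$H_y$ its Hasse diagram.

\begin{lemma}\label{lem-last}
In $\clp_y$ the element $y$ has at most one lower cover and at most
one upper cover. They lie on the first line containing $y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-monotone}, shortest paths between elements of $[y]$
stay in $[y]$, so every cover relation of $\clp_y$ is an arrow. A
position to the left of $y$ that shares a line with $y$ lies on the
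first line containing $y$, and that line is a chain.
\end{proof}

The next result is not needed later. Its second part is the standard
argument on doubly irreducible elements; see Rival~\cite{Rival}.

\begin{corollary}[{\cite[Theorems 5.11 and 5.18]{BKS1}}]
Elements of $\clp$ have at most two upper and two lower covers.
Adjoining a least and a greatest element makes $\clp$ a lattice, so
every interval of $\clp$ is a lattice.
\end{corollary}

\begin{proof}
Two upper covers, or two lower covers, on the same side of an element
would share a line and so be comparable. For the second claim, start
with the two adjoined elements and add $y=1,2,\ldots$ in turn. Each
new $y$ has exactly one lower cover $a$ and one upper cover $b$. Old
joins persist, since anything strictly below $y$ is weakly below $a$.
The join of $y$ and $z$ is $y$ if $z\preceq y$, and $b\vee z$
otherwise. Meets are dual.
\end{proof}

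\subsection{Tree posets}

The Hasse diagram of $\clp$ is connected, so as an undirected graph it
is a tree unless it has a cycle.

\begin{theorem}[{\cite[Theorem 5.20]{BKS1}}]\label{thm-tree}
The Hasse diagram of $\clp$ has a cycle if and only if there are lines
$I_q,I_t$ with $q<t$ and elements $a,b,x,y$ such that
\begin{itemize}
\item[(i)] $x$ and $y$ share no line;
\item[(ii)] $x$ is between $a$ and $b$ on $I_q$, and $y$ is between
them on $I_t$;
\item[(iii)] each element is between $a$ and $b$ on at most one of
$I_q,I_{q+1},\ldots,I_t$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose there is a cycle, and take the least $y$ for which $H_y$ has
one. The edges of $H_y$ not meeting $y$ belong to $H_{y-1}$, so the
cycle passes through $y$. By Lemma~\ref{lem-last}, it does so along
covers $a\prec y\prec b$, with $a$ and $b$ on the first line $I_t$
containing $y$. If $ab$ were an edge of $H_{y-1}$, it could replace
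these two edges and give a cycle there. So some $x<y$ satisfies
$a\prec x\prec b$. Choose the rightmost such $x$, so that
\begin{equation}\label{eq-empty}
\text{no $z$ with $x<z<y$ satisfies }a\prec z\prec b,
\end{equation}
and let $I_q$ be the last line containing $x$.

Since $a\prec y\prec b$ are covers in $\clp_y$, the elements $x$ and
$y$ are incomparable. This gives~(i), and shows that $x$ is to the
left of $I_t$. Thus $q<t$, and both $a$ and $b$ are to the right of
$x$ and to the left of $y$. By Lemma~\ref{lem-monotone}
and~\eqref{eq-empty}, shortest paths from $a$ to $x$ and from $x$ to
$b$ have no intermediate vertices. Each of $a,b$ therefore shares a
line with $x$, and so lies on $I_q$. This gives~(ii). Positions
$z\le x$ lie on no line after $I_q$, and positions $z\ge y$ on no line
before $I_t$, so \eqref{eq-empty} gives~(iii).

Conversely, assume (i)--(iii), with $a\prec b$, say. Both $a$ and $b$
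lie on all of $I_q,\ldots,I_t$, so by~(iii) the set
$J=I_q\cap I_{q+1}$ contains no $z$ with $a\prec z\prec b$. In
particular $x$ is to the left of $J$ and $y$ is to its right. No line
meets both sides of $J$, so a path of arrows joining $x$ and $y$ would
visit $J$, at some $z$ with $a\prec z\prec b$. Hence $x$ and $y$ are
incomparable. Saturated chains from $a$ to $b$ through $x$ and through
$y$ are then distinct, and their union contains a cycle.
\end{proof}

\subsection{Shifted grids}

\begin{definition}
Fix $m\ge2$ and integers $h_1,\ldots,h_m,v_1,\ldots,v_{m-1}\ge0$. Let
$Z_i$ be the directed path from $(i+1,1)$ to $(i+m+1,m)$ whose unit
steps go alternately right and up. Insert $h_r$ extra vertices in its
step at height $r$, and $v_r$ in its step from height $r$ to $r+1$.
Its $2m$ lattice points are its \emph{corners}. The \emph{shifted grid
poset} $\clg_j$ has Hasse diagram $Z_0\cup\cdots\cup Z_{j-1}$.
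\end{definition}

Each $Z_i$ has $K=2m+\sum h_r+\sum v_r$ vertices. Counting along the
path, the corners are in places
\begin{equation}\label{eq-interleave}
1=p_1<s_1<p_2<s_2<\cdots<p_m<s_m=K,
\end{equation}
where $s_r-p_r-1=h_r$ and $p_{r+1}-s_r-1=v_r$. Every sequence of the
form~\eqref{eq-interleave} arises from exactly one choice of the
parameters.

\begin{theorem}[{\cite[Theorem 5.33]{BKS1}}]
If $\pi\in\cls_K$ has the prefix and suffix
in~\eqref{eq-interleave}, then $\clp_\pi^m(j)\cong\clg_j$ for all~$j$.
Conversely, if $\clp_{\pi'}^{m'}(j)\cong\clg_j$ for $j=1,2,3$, then
$m'=m$, and $\pi'$ differs from $\pi$ only by trivial symmetries:
exchanging prefix and suffix, rearranging both in the same way, and
rearranging the letters between them.
\end{theorem}

\begin{proof}
The first claim is seen as in~\cite{BKS1}. Place $s_r$ of $Z_i$ is
place $p_r$ of $Z_{i+1}$, and the paths have no other common vertices.
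The lines of $\pi$ are glued by the same rule.

For the converse, $|\clg_1|=K$ and $|\clg_2|=2K-m$ show that $\pi'$
has length $K$ and that $m'=m$. Identify $\clp_{\pi'}^m(3)$ with
$\clg_3$. Every edge of the Hasse diagram joins two neighbors on a
line. The three lines supply $3(K-1)$ such pairs, counted with
multiplicity, and $\clg_3$ has $3(K-1)$ edges. So the lines are
edge-disjoint directed paths that together make up the diagram.

The $2m$ corners of $Z_1$ have degree at least three, so each lies on
two lines. As $m\le K/2$, the lines $I_0$ and $I_2$ are disjoint, so
these corners are precisely the $2m$ elements that $I_1$ shares with
$I_0$ or $I_2$. Successive corners are one unit apart, and hence are
joined by only one directed path. Therefore $I_1$ contains $Z_1$, and
equals it since both have $K$ vertices. By edge-disjointness, no other
line contains two successive corners, so the corners lie alternately
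on $I_0$ and $I_2$. The places of $I_1$ shared with $I_0$ are the
letters of the prefix of $\pi'$, and those shared with $I_2$ are the
letters of its suffix. These two sets are thus $\{p_1,\ldots,p_m\}$
and $\{s_1,\ldots,s_m\}$, in one order or the other. Since the prefix
and suffix of $\pi'$ are order isomorphic, the claim follows.
\end{proof}

\section{Remarks and a question}\label{sec-open}

\textbf{1.} The proof of Theorem~\ref{thm-gf} counts the packings with
each gap vector separately. So $[M]\prod_r(1-w_rB_r)^{-1}$, with $w_r$
recording $f_r$, gives the joint distribution of the letters at which
occurrences begin or end.

\medskip\noindent
\textbf{2.} Equal spacing plays no part in Lemmas~\ref{lem-monotone}
and~\ref{lem-last} or in Theorem~\ref{thm-tree}. They hold, with the
same proofs, for the cluster posets of \cite{DE,EN}, in which the
overlaps may vary.

\medskip\noindent
\textbf{3.} For $m\ge2$ the letters in all the overlaps together need
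not have a fixed relative order, and marking all of them gives a
volume that is only piecewise polynomial. For which patterns can the
resulting terms be summed to a rational function as simple as the one
in Theorem~\ref{thm-gf}?

\end{document}
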